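\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
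\newcommand{\cL}{\mathcal{L}}
\newcommand{\ex}{\mathbf{e}}

\title[An asymptotic formula for arithmetic likely intersections]{An asymptotic formula for arithmetic likely intersections in powers of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arithmetic B\'ezout theorem, likely intersection, Mahler measure, multiplicity.}
\subjclass{11G50, 11R06, 14G40.}

\begin{document}

\begin{abstract}
Campagna and Dill bounded the size, without multiplicities, of the intersection of a fixed subscheme of a split torus over a ring of integers with a varying flat subgroup scheme. For an arbitrary integral subscheme dominating the base and subgroup schemes of complementary dimension, we find the main term of the size with multiplicities. It is a Mahler measure. We first show that it is an upper bound for every subgroup scheme, up to an error of optimal order. We then show that it gives the true size for almost all of them, which determines the best constant in the likely intersection bound. Finally, in general position, we bound the number of exceptions by an arbitrarily small power of the complexity.
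\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $a\in\Z^3$, set $f_a=T^{a_1}(T+1)^{a_2}(T-1)^{a_3}$. Given independent vectors $a,b\in\Z^3$ with entries at most $B$ in absolute value, consider the ring
\[
R_{a,b}=\Z\bigl[T,(T^3-T)^{-1}\bigr]/(f_a-1,\,f_b-1).
\]
It is usually finite, and one may ask how large it is. The map $(f_a,f_b)$ parametrizes a plane curve. Let $F_{a,b}\in\Z[Y_1,Y_2]$ be its primitive equation, raised to the degree of the parametrization, and let $m$ denote the logarithmic Mahler measure. We shall see that
\[
\log|R_{a,b}|\le m(F_{a,b})+O(B)
\]
whenever the ring is finite, and that $\log|R_{a,b}|\sim m(F_{a,b})$ for almost all $(a,b)$.

The ring $R_{a,b}$ describes an \emph{arithmetic likely intersection} in the sense of Campagna and Dill \cite{CD}. Let $K$ be a number field and let $\cV\subsetneq\G^n_{m,\cO_K}$ be an integral closed subscheme that dominates $\Spec\cO_K$. Write $r=\dim\cV$, so that the generic fiber $V$ has dimension $r-1$. Every flat subgroup scheme $\cH$ is defined by the equations $x^u=1$, $u\in\Lambda$, for a unique subgroup $\Lambda\subseteq\Z^n$. Its \emph{complexity} $\cC(\cH)$ is the least $B$ such that $\Lambda$ is generated by vectors of maximum norm at most $B$. The \emph{size} of $\cV\cap\cH$ is
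\[
\sigma(\cH)=\sum_{\cZ}\mult(\cZ)\deg(\cZ_{\mathrm{red}})\log N(\cZ).
\]
Here $\cZ$ runs over the irreducible components of $\cV\cap\cH$ that lie over a maximal ideal of $\cO_K$, $N(\cZ)$ is the norm of that ideal, the degree is taken in $\mathbb P^n$, and $\mult(\cZ)$ is the length of the local ring of $\cV\cap\cH$ at the generic point of $\cZ$. If $\cV\cap\cH$ is the spectrum of a finite ring, then $\sigma(\cH)$ is the logarithm of its cardinality.

The main theorem of Campagna and Dill \cite[Theorem 1.1]{CD} says that this sum, with the factors $\mult(\cZ)$ omitted, is $O(\cC(\cH)^r)$ when $\dim\cV+\dim\cH\le n+1$. They conjecture the same for $\sigma(\cH)$ \cite[Conjecture 1.3]{CD}. In the unlikely range $\dim\cV+\dim\cH<n+1$ they expect $o(\cC(\cH)^r)$, provided that $V$ lies in no proper algebraic subgroup. They obtain an asymptotic formula in one example, the line $Y=X+1$ intersected with $\ker[N]$ for $6\nmid N$ \cite[Proposition 4.3]{CD}.

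The aim of this article is to find the main term for every $\cV$ in the likely case, where $\cH$ has \emph{complementary dimension}. This means that $\dim\cV+\dim\cH=n+1$, or equivalently that $\Lambda$ has rank $r$.

After some preliminaries in Section \ref{sec:prelim}, we define the main term in Section \ref{sec:mu}. An integer matrix $A$ with rows $u_1,\dots,u_r$ gives a map $(x^{u_1},\dots,x^{u_r})$ from $V$ to $\G^r_{m,\Q}$. The direct image of $V$ is the divisor of a primitive polynomial $F_A\in\Z[Y_1,\dots,Y_r]$. We set $\mu(\cH)=m(F_A)$, where the rows of $A$ form a basis of $\Lambda$, and
\[
c_\cV=\max\bigl\{m(F_A):\ A\in\{-1,1\}^{r\times n}\bigr\}.
\]
This constant is positive unless the geometric components of $V$ are torsion cosets. In Section \ref{sec:upper} we prove the following upper bound.

\begin{thm}\label{thm:upper}
Let $\cH$ be a flat subgroup scheme of complementary dimension, and let $\lambda_1\le\dots\le\lambda_r$ be the successive minima of $\Lambda$ for the maximum norm. Then
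\[
\sigma(\cH)\le\mu(\cH)+O_\cV(\lambda_2\cdots\lambda_r)\qquad\text{and}\qquad\mu(\cH)\le c_\cV\lambda_1\cdots\lambda_r.
\]
In particular, $\sigma(\cH)\le c_\cV\,\cC(\cH)^r+O_\cV(\cC(\cH)^{r-1})$.
\end{thm}

The order of the error term cannot be lowered in general. If $\cV\subseteq\G^n_{m,\Z}$ is given by $x_1=-1$ and $N$ is odd, then $r=n$, $\mu(\ker[N])=0$ and $\sigma(\ker[N])=N^{r-1}\log2$.

Our main result, proved in Section \ref{sec:lower}, is that the first inequality is almost always close to an equality. It needs no further hypothesis on $\cV$. Let $\cL(B)$ be the set of flat subgroup schemes of complementary dimension and complexity at most $B$.

\begin{thm}\label{thm:main}
Set $\delta_0=1/(4r^2(2n+5))$. For integers $B\ge2$ we have $|\cL(B)|\asymp B^{nr}$ and
\[
\frac1{|\cL(B)|}\sum_{\cH\in\cL(B)}|\sigma(\cH)-\mu(\cH)|\ll_\cV B^{r-\delta_0}.
\]
\end{thm}

\begin{cor}\label{cor:constant}
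As $B\to\infty$, the following hold.
\begin{enumerate}
\item $\max_{\cH\in\cL(B)}\sigma(\cH)=(c_\cV+o(1))B^r$. So the constant $c_\cV$ in Theorem \ref{thm:upper} is best possible for every $\cV$.
\item If $c_\cV>0$ and $\varepsilon>0$, the proportion of $\cH\in\cL(B)$ with $|\sigma(\cH)-\mu(\cH)|<\varepsilon\mu(\cH)$ tends to $1$.
\end{enumerate}
\end{cor}

One would like to have $\sigma(\cH)=\mu(\cH)+o(\cC(\cH)^r)$ with no exceptions. We do not prove this; it contains a known open problem, see Section \ref{subsec:open}. In Section \ref{sec:exceptions} we show that in general position the exceptions are very few, compared with the total of about $B^{nr}$ subgroup schemes.

\begin{thm}\label{thm:thin}
Suppose that $V$ lies in no proper algebraic subgroup and that its geometric components have finite stabilizer. There is a dense Zariski open subset $\mathcal G$ of the Grassmannian of $r$-planes in $\R^n$ with the following property. Let $\Omega\subseteq\mathcal G$ be compact and $0<\delta<1/8$. Call $\cH\in\cL(B)$ exceptional if $\Lambda\otimes\R\in\Omega$, the generic fiber of $\cV\cap\cH$ is empty, and
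\[
|\sigma(\cH)-\mu(\cH)|>B^{r-\delta}.
\]
Then there are $O_{\cV,\Omega,\delta}(B^{4nr\delta})$ exceptional $\cH$. If $r\ge2$ and $B$ is large, none of them contains $\ker[q]$ for an integer $q\ge B^{8\delta}$.
\end{thm}

The closest earlier work concerns hypersurfaces. If $K=\Q$ and $\cV$ is defined by one polynomial $P$, then $\cH$ is finite and $\mu(\cH)=|\cH(\C)|\,m(P)$. Hence $c_\cV$ is $m(P)$ times the largest determinant of an $n\times n$ matrix of signs. For $Y=X+1$ this is twice the constant in \cite[Proposition 4.3]{CD}. If $P$ has no zero on $\cH(\C)$, then
\begin{equation}\label{eq:hyper}
\sigma(\cH)=\sum_{\zeta\in\cH(\C)}\log|P(\zeta)|.
\end{equation}
The upper limit of the corresponding averages is determined in \cite[Section 21]{Schmidt}. Convergence to $m(P)$ was proved for atoral $P$ by Lind, Schmidt, and Verbitskiy \cite{LSV}, see also Dimitrov and Habegger \cite{DH}. For $\cH=\ker[N]$ it was conjectured by Silverman \cite{Silverman} and proved by Dimitrov \cite{Dimitrov}. Dimitrov also explains how to deduce it from Habegger's theorem on rational points near definable sets \cite{Habegger} and Ax's theorem \cite{Ax}. We use the same two tools for Theorem \ref{thm:thin}, whose hypersurface case is close to their work.

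Our concern is with arbitrary codimension. There $\cH$ is not finite, formula \eqref{eq:hyper} is not available, and the main term depends on the direction of $\Lambda$. Part of the expected intersection can be lost at the archimedean places, at the boundary of the torus, or inside components that dominate the base. To prove Theorem \ref{thm:main}, we fix all but one of the equations of $\cH$. We then compare the loss for a random last equation with the loss for a much shorter one, where the height bound is already good enough.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
We keep $K$, $\cV$, $r$ as above and set $d=r-1$ and $R=\cO_\cV(\cV)$. The coordinates are $x_1,\dots,x_n\in R^*$. Implied constants may depend on $K$, $n$ and $\cV$. We write $|\cdot|$ for the maximum norm, $h$ for the absolute logarithmic Weil height, and $\ex(z)=(e^{2\pi iz_j})_j$.

We regard $V$ as a scheme over $\Q$. Thus $V(\C)=\operatorname{Hom}(R,\C)$, the map $V(\C)\to(\C^*)^n$ is at most $[K:\Q]$-to-one, and the components of $V_{\overline\Q}$ are conjugate over $\Q$ and have dimension $d$.

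Let $\cH_\Lambda$ be the subgroup scheme attached to $\Lambda\subseteq\Z^n$ (see \cite[Section 3]{CD}), $H_\Lambda$ its generic fiber, and $I_\Lambda\subseteq R$ the ideal generated by the $x^u-1$ with $u\in\Lambda$. If $\Lambda$ has rank $s$, its successive minima satisfy $1\le\lambda_1\le\dots\le\lambda_s\le\cC(\cH_\Lambda)$. We use three standard facts from the geometry of numbers. The lattice has a basis with $|u_i|\le n\lambda_i$, which we call \emph{reduced}. Its determinant is $\asymp\lambda_1\cdots\lambda_s$. It has $\asymp\prod_i\max\{1,t/\lambda_i\}$ points of norm at most $t$.

The Mahler measure $m(F)$ is the mean of $\log|F|$ over the unit torus $\mathbb T^r$. It is additive, and it is non-negative on non-zero integer polynomials. Mahler's bound for the coefficients of a polynomial \cite{Mahler} gives
\begin{equation}\label{eq:mahler}
\log|F(Y)|\le m(F)+\sum_i(\deg_{Y_i}F)\log(1+|Y_i|)\qquad(Y\in\C^r).
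\end{equation}

We use the o-minimal structures $\R_{\mathrm{an}}$ and $\R_{\mathrm{an},\exp}$, see \cite{DM}. In particular, the members of a definable family have a bounded number of connected components.

\subsection{Multiplicities}
We write $\ell$ for length and $e$ for the Hilbert--Samuel multiplicity, and refer to \cite[Chapter 4]{BH}. Let $O$ be a local ring of an integral closed subscheme of $\cV$, and let $I$ be primary to its maximal ideal. If $0\ne f\in I$, then
\begin{equation}\label{eq:cut}
e(I;O)\le e(I;O/f)=\sum_{\mathfrak p}\ell(O_{\mathfrak p}/f)\,e(I;O/\mathfrak p),
\end{equation}
where $\mathfrak p$ runs over the primes minimal over $f$. The inequality follows from $\ell(O/(I^k,f))\ge\ell(O/I^k)-\ell(O/I^{k-1})$.

Suppose that $I$ is generated by a system of parameters $f_1,\dots,f_k$. Then $e(I;O)$ is the Koszul Euler characteristic $\chi(f_1,\dots,f_k;O)$, and it is at most $\ell(O/I)$. Lech's associativity formula \cite{Lech} reads
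\begin{equation}\label{eq:lech}
e(I;O)=\sum_{\mathfrak p}e\bigl((f_1,\dots,f_{k-1});O_{\mathfrak p}\bigr)\,\ell\bigl(O/(\mathfrak p,f_k)\bigr),
\end{equation}
where $\mathfrak p$ runs over the primes minimal over $(f_1,\dots,f_{k-1})$.

Since $\cV$ need not be Cohen--Macaulay, we must compare lengths with multiplicities. The next proof adapts the colon-capturing argument of Hochster and Huneke \cite{HH}. For comparisons up to a constant factor in a fixed local ring, see \cite{KMQSY}.

\begin{lem}\label{lem:length}
For each integral closed subscheme $\cW\subseteq\cV$ there is a finite family, possibly with repetitions, of integral closed subschemes $\cW_j\subsetneq\cW$ such that
\[
\ell(\cO_{\cW,z}/I)\le e(I;\cO_{\cW,z})+\sum_{j:\,z\in\cW_j}e(I;\cO_{\cW_j,z})
\]
for every $z\in\cW$ and every ideal $I$ primary to the maximal ideal of $\cO_{\cW,z}$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the prime ideal of $\cW$ in the regular ring $\mathcal R=\cO_K[X_1^{\pm1},\dots,X_n^{\pm1}]$, and let $t$ be its height. By prime avoidance there is an ideal $\mathfrak b\subseteq\mathfrak a$ of height $t$, generated by $t$ elements, with $\mathfrak b\mathcal R_{\mathfrak a}=\mathfrak a\mathcal R_{\mathfrak a}$. Choose $c\notin\mathfrak a$ with $c\mathfrak a\subseteq\mathfrak b$. We claim that $O=\cO_{\cW,z}$ satisfies
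\begin{equation}\label{eq:colon}
\ell(O/I)\le e(I;O)+\ell(O/(I,c)).
\end{equation}
The element $c$ does not depend on $z$ or $I$, and $\mathcal R/(\mathfrak a,c)$ has a finite filtration whose quotients are coordinate rings of integral proper closed subschemes of $\cW$. So the lemma follows from \eqref{eq:colon} by induction on $\dim\cW$.

The localization $C$ of $\mathcal R/\mathfrak b$ at $z$ is Cohen--Macaulay, of the same dimension $k$ as $O=C/\mathfrak aC$. After adjoining an indeterminate and localizing, we may assume that the residue field is infinite. Then $I$ contains a system of parameters $f_1,\dots,f_k$ of multiplicity $e(I;O)$. By prime avoidance it lifts to a system of parameters of $C$, which is a regular sequence. Define ideals of $C$ by
\[
J_0=\mathfrak aC,\qquad J_i=(J_{i-1}:f_i^\infty)+f_iC.
\]
The Koszul Euler characteristic is additive, and it vanishes on modules killed by a power of one of the elements. Hence $\chi(f_i,\dots,f_k;C/J_{i-1})=\chi(f_{i+1},\dots,f_k;C/J_i)$, and so $\ell(C/J_k)=e(I;O)$.

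We have $cJ_0=0$, and $f_i$ is regular modulo $(f_1,\dots,f_{i-1})C$. By induction, $cJ_i\subseteq(f_1,\dots,f_i)C$. Therefore $c\cdot(O/I)$ is a quotient of $C/J_k$, which proves \eqref{eq:colon}.
\end{proof}

\section{The Mahler measure attached to a subgroup scheme}\label{sec:mu}

Let $A$ be an integer $r\times n$ matrix with rows $u_1,\dots,u_r$, and set $S=\Z[Y_1^{\pm1},\dots,Y_r^{\pm1}]$. The assignment $Y_i\mapsto x^{u_i}$ defines a morphism $\phi_A:\cV\to\Spec S$. We use the same notation for matrices with $d$ rows.

\begin{defn}
Suppose that the $x^{u_i}$ generate a field of transcendence degree $d$. Then the kernel of $S\to R$ is generated by a primitive irreducible polynomial $P$, and we set $F_A=P^{[\Frac R:\Frac(S/P)]}$. Otherwise we set $F_A=1$. In both cases, $\mu(A)=m(F_A)$.
\end{defn}

The degree of $F_A$ in $Y_i$ is the number of points in a general fiber of the map $V\to\G^d_{m,\Q}$ given by the other rows. By B\'ezout's theorem,
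\begin{equation}\label{eq:degF}
\deg_{Y_i}F_A\ll\prod_{j\ne i}|u_j|.
\end{equation}

Let $A'$ consist of the first $d$ rows of $A$, and put $f=x^{u_r}$ and $k=\Q(x^{u_1},\dots,x^{u_d})$. Suppose that $k$ has transcendence degree $d$. Let $\chi_f\in k[Y_r]$ be the characteristic polynomial of $f$ in the extension $\Frac R/k$. Let $a_f\in\Z[Y_1^{\pm1},\dots,Y_d^{\pm1}]$ be the least common denominator of its coefficients. Then $F_A=a_f\chi_f$ up to a unit of $S$, and Jensen's formula gives
\begin{equation}\label{eq:jensen}
\mu(A)=m(a_f)+\int_{\mathbb T^d}g(\eta)\,d\eta,\qquad g(\eta)=\sum_{x\in V(\C),\ \phi_{A'}(x)=\eta}\log^+|f(x)|.
\end{equation}

\begin{prop}\label{prop:mu}
The function $\mu$ has the following properties.
\begin{enumerate}
\item $\mu(GA)=|\det G|\,\mu(A)$ for every integer $r\times r$ matrix $G$.
\item As a function of any one row, $\mu$ is the restriction of a seminorm on $\R^n$.
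\item $\mu(A)\le c_\cV|u_1|\cdots|u_r|$.
\item $c_\cV=0$ if and only if $V$ lies in an algebraic subgroup of dimension $d$.
\end{enumerate}
\end{prop}

\begin{proof}
If the $x^{u_i}$ are multiplicatively dependent, then $F_A$ divides a power of some $Y^c-1$ with $c\neq0$, so $\mu(A)=0$. This proves (1) for singular $G$ and the ``if'' part of (4).

A non-singular $G$ defines an isogeny $\psi$ of $\G_m^r$. The Laurent polynomials $F_{GA}\circ\psi$ and $\prod_{\zeta\in\ker\psi}F_A(\zeta Y)$ have the same divisor. Both have integer coefficients and are primitive by Gauss's lemma. So they agree up to a unit of $S$, and (1) follows.

For (2), homogeneity and symmetry in the rows follow from (1). It remains to prove subadditivity in $u_r$. Suppose first that $k$ has transcendence degree $d$. For each prime element $\varpi$ of $\Z[Y_1^{\pm1},\dots,Y_d^{\pm1}]$, Gauss's lemma gives
\[
|a_f|_\varpi^{-1}=\prod_\tau\max\{1,|\tau f|_\varpi\},
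\]
where $\tau$ runs over the $k$-embeddings of $\Frac R$ into $\overline k$. Hence $a_{ff'}$ divides $a_fa_{f'}$, and both terms in \eqref{eq:jensen} are subadditive. If $k$ has transcendence degree $d-1$, its $d$ generators satisfy one primitive irreducible relation $Q$. Then $\mu(A)$ is $m(Q)$ times the degree of the polar divisor of $f$ in the function field $\Frac R/k$, which is again subadditive. In the remaining case, $\mu(A)=0$ for all $u_r$.

Part (3) follows from (2), since $u_i/|u_i|$ is a convex combination of sign vectors.

Finally, suppose that $c_\cV=0$, and say that $x_1,\dots,x_d$ are algebraically independent. For $j>d$, the relation between $x_1,\dots,x_d,x_j$ has Mahler measure zero by (3). By Kronecker's theorem in several variables \cite{Boyd}, it is a cyclotomic polynomial in a monomial, up to a unit. This monomial involves $x_j$. We obtain $n-d$ independent multiplicative relations on $V$.
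\end{proof}

By (1), $\mu(\cH_\Lambda)$ does not depend on the choice of a basis of $\Lambda$. Vectors realizing the successive minima span a sublattice of finite index, so (1) and (3) give
\begin{equation}\label{eq:mubound}
\mu(\cH_\Lambda)\le c_\cV\lambda_1\cdots\lambda_r.
\end{equation}

\section{Bounding the size from above}\label{sec:upper}

\subsection{Arithmetic intersection theory}
For an integral closed subscheme $\cW\subseteq\cV$, let $h_F(\cW)$ be the Faltings height of its closure in $\mathbb P^n_{\cO_K}$ for the Fubini--Study metric. We use three facts from \cite[Sections 3.1 and 3.2]{BGS}. The height is non-negative. It equals $\deg(\cW)\log N(\cW)$ if $\cW$ lies in a closed fiber. If $s$ is a form of degree $D$ over $\cO_K$ that does not vanish on $\cW$, the cycle that it cuts on the closure of $\cW$ has height at most $Dh_F(\cW)+[K:\Q]\deg(\cW_K)\log\sup\|s\|$.

Set $\nu(\cW)=h_F(\cW)+[K:\Q]\deg(\cW_K)$, where the second term is zero if $\cW_K$ is empty. The equation $x^u=1$ is given by a binomial form of degree at most $n|u|$ and norm at most $2$. So, if $x^u\ne1$ on $\cW$, then
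\begin{equation}\label{eq:bezout}
\sum_{\cW'}\ell\bigl(\cO_{\cW,\cW'}/(x^u-1)\bigr)\nu(\cW')\le2n|u|\,\nu(\cW),
\end{equation}
where $\cW'$ runs over the reduced components of $\cW\cap\{x^u=1\}$. The next lemma is the induction of \cite[Section 4.4]{CD}, carried out with multiplicities.

\begin{lem}\label{lem:bezout}
Let $\Lambda$ have rank $s$ and let $0\le k\le s$. Then
\[
\sum_\cZ e(I_\Lambda;\cO_{\cW,\cZ})\,\nu(\cZ)\le(2n^2)^k\lambda_{s-k+1}\cdots\lambda_s\,\nu(\cW),
\]
where $\cZ$ runs over the reduced components of $\cW\cap\cH_\Lambda$ of codimension $k$ in $\cW$.
\end{lem}

\begin{proof}
Fix a reduced basis $u_1,\dots,u_s$. Let $\Pi_k(\cW)$ be the largest product of the $|u_i|$ over $k$ distinct indices with $x^{u_i}\ne1$ on $\cW$, and let it be zero if there are fewer than $k$ such indices. We show by induction on $k$ that the sum is at most $(2n)^k\Pi_k(\cW)\nu(\cW)$. This is clear for $k=0$.

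If $k\ge1$ and the sum is not empty, choose $i$ with $x^{u_i}\ne1$ on $\cW$. Apply \eqref{eq:cut} with $f=x^{u_i}-1$ at each $\cZ$. If $\cZ$ lies in a component $\cW'$ of $\cW\cap\{f=0\}$, it is a component of $\cW'\cap\cH_\Lambda$ of codimension $k-1$ in $\cW'$. Moreover $|u_i|\Pi_{k-1}(\cW')\le\Pi_k(\cW)$, because $f$ vanishes on $\cW'$. We conclude by the induction hypothesis and \eqref{eq:bezout}.
\end{proof}

No component has codimension greater than $\min\{r,s\}$. So Lemmas \ref{lem:length} and \ref{lem:bezout} give $\sigma(\cH_\Lambda)\ll\cC(\cH_\Lambda)^r$ for every $\Lambda\neq0$, as predicted by \cite[Conjecture 1.3]{CD}. We need them only for the error term. For $\Lambda$ of rank $r$, set
\[
\sigma_0(\cH_\Lambda)=\sum_ze(I_\Lambda;R_z)\log|k(z)|,
\]
where $z$ runs over the closed points that are components of $\cV\cap\cH_\Lambda$. We call these points \emph{isolated}. Apply Lemma \ref{lem:length} with $\cW=\cV$ to each term of $\sigma(\cH_\Lambda)$. Apart from $\sigma_0(\cH_\Lambda)$, all the resulting terms have codimension at most $r-1$ in $\cV$ or in some $\cW_j$. At an isolated point, $I_\Lambda$ is generated by a system of parameters. Hence
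\begin{equation}\label{eq:sigma0}
\sigma_0(\cH_\Lambda)\le\sigma(\cH_\Lambda)\le\sigma_0(\cH_\Lambda)+O(\lambda_2\cdots\lambda_r).
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}
The value $F_A(1,\dots,1)$ can vanish, so we work with the first non-zero term of the Taylor expansion.

\begin{prop}\label{prop:norm}
Let the rows of $A$ be a basis of $\Lambda$. Let $c$ be a non-zero coefficient of the homogeneous part of lowest degree of $F_A(1+y_1,\dots,1+y_r)$. Then $\sigma_0(\cH_\Lambda)\le\log|c|$. If $\phi_A$ is finite and $V\cap H_\Lambda=\emptyset$, then $\sigma_0(\cH_\Lambda)=\log|F_A(1,\dots,1)|$.
\end{prop}

\begin{proof}
The morphism $\phi_A$ is quasi-finite at every isolated point. We may assume that its quasi-finite locus is not empty, since otherwise there is nothing to prove. Let $R'$ be the integral closure of $S$ in $R$. It is finite over $S$, because $\Frac R$ is finite over $\Frac(S/P)$ and $S$ is excellent. By Zariski's main theorem, the quasi-finite locus is an open subscheme of $\Spec R'$.

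Fix a prime $p$, and let $\widehat S=\Z_p[[y_1,\dots,y_r]]$ be the completion of $S$ at $(p,y)$, where $y_i=Y_i-1$. For a finitely generated torsion $\widehat S$-module $\mathcal M$, let $\ch(\mathcal M)=\prod_\varpi\varpi^{\ell(\mathcal M_{(\varpi)})}$, the product being over the prime elements up to units. If $\mathcal M/y\mathcal M$ is finite, then
\begin{equation}\label{eq:char}
\chi(y_1,\dots,y_r;\mathcal M)=\ord_p\bigl(\ch(\mathcal M)(0)\bigr).
\end{equation}
Indeed, both sides are additive, so we may take $\mathcal M=\widehat S/\mathfrak q$ with $\mathfrak q$ prime. If $\mathfrak q$ has height at least $2$, then $\dim\mathcal M<r$ and both sides vanish. If $\mathfrak q=(\varpi)$, both equal $\ell(\widehat S/(\varpi,y))$.

The $S$-module $R'$ has a filtration with $[\Frac R:\Frac(S/P)]$ quotients equal to $S/P$, the others being supported in codimension at least $2$. By flatness, $\ch(R'\otimes_S\widehat S)=F_A$. The completions $\widehat R_z$ at the isolated points of characteristic $p$ are distinct direct factors of $R'\otimes_S\widehat S$. So
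\[
F_A=Q\prod_z\ch(\widehat R_z)\qquad\text{with }Q\in\widehat S.
\]
By \eqref{eq:char}, $\ch(\widehat R_z)(0)$ is non-zero, of valuation $e(I_\Lambda;R_z)[k(z):\mathbb F_p]$. Comparing the parts of lowest degree, we see that $\ord_p(c)$ is at least the sum of these valuations. Multiplying by $\log p$ and summing over $p$ gives the first assertion.

Under the hypotheses of the second assertion, $R'=R$ and every point of $\cV\cap\cH_\Lambda$ is isolated. Then $Q$ is a unit for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $A$ come from a reduced basis. Cauchy's inequality on $|y_i|=1$, together with \eqref{eq:mahler} and \eqref{eq:degF}, gives
\[
\log|c|\le m(F_A)+\log3\sum_i\deg_{Y_i}F_A\le\mu(\cH)+O(\lambda_2\cdots\lambda_r).
\]
Now combine Proposition \ref{prop:norm} with \eqref{eq:sigma0} and \eqref{eq:mubound}.
\end{proof}

\section{Bounding the size from below}\label{sec:lower}

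Write $\sigma(A)$ and $\sigma_0(A)$ for the values at the subgroup scheme defined by the rows of $A$. Theorem \ref{thm:main} will follow from the next statement, in which $\E$ denotes expectation.

\begin{prop}\label{prop:average}
Let $B\ge2$ be an integer, and choose $A$ uniformly among the integer $r\times n$ matrices with entries in $[-B,B]$. Then $\E\max\{0,\mu(A)-\sigma(A)\}\ll B^{r-\delta_0}$.
\end{prop}

\subsection{Matrices in general position}
The first lemma is an elementary case of the theory of Bieri and Groves \cite{BG}. For a place $v$ of $\Q$, let $\C_v$ be the completion of an algebraic closure of $\Q_v$.

\begin{lem}\label{lem:trop}
There are a positive integer $M$, numbers $c_v\ge0$ that vanish for almost all places $v$, and finite sets $\cE_d$ and $\cE_r$ of rational subspaces of $\R^n$, of dimension $d$ and $r$ respectively, such that:
\begin{enumerate}
\item for $x\in V(\C_v)$, the vector $(\log|x_j|_v)_j$ is within $c_v$ of a member of $\cE_d$;
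\item if an integer $r\times n$ matrix $A$ is injective on all members of $\cE_r$, then $\phi_A$ is finite;
\item if an integer $d\times n$ matrix $A'$ is injective on all members of $\cE_d$, then $\phi_{A'}$ has finite fibers and is finite after inverting $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For each set $J$ of $r$ indices, choose a primitive integer polynomial $P_J$ in the corresponding variables that vanishes on $\cV$. Let $M$ be the absolute value of the product of all their non-zero coefficients. Let $\gamma$ be a choice of two distinct exponents $\alpha_J,\beta_J$ occurring in each $P_J$, and set $l_\gamma(t)=(\langle\alpha_J-\beta_J,t\rangle)_J$. The kernel of $l_\gamma$ does not surject onto any $\R^J$, so it has dimension at most $d$.

For a prime $p$, let $b_{\gamma,p}$ be the vector whose $J$-th entry is the $p$-adic order of the quotient of the coefficients at $\beta_J$ and $\alpha_J$. It is zero if $p\nmid M$. Choose $\cE_d$ so that each $\ker l_\gamma$ lies in one of its members, and $\cE_r$ so that each $l_\gamma^{-1}(\R b_{\gamma,p})$ does.

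In the equation $P_J(x)=0$ the two largest terms have the same absolute value, up to a bounded factor if $v$ is archimedean. So for some $\gamma$ the vector $l_\gamma(\log|x|_v)$ is bounded in terms of $v$, and it is zero if $v\nmid M\infty$. This gives (1).

For (2), let $\omega$ be a Krull valuation of $\Frac R$ that is non-negative on $S$. Then $A\omega(x)=0$. At most one prime $p$ has $\omega(p)>0$. Two terms of each $P_J(x)$ have equal valuation, so $l_\gamma(\omega(x))=\omega(p)b_{\gamma,p}$ for some $\gamma$ and $p$. Linear algebra over $\Q$, tensored with the value group, gives $\omega(x)=0$. Hence all $x_j^{\pm1}$ are integral over $S$.

The proof of (3) is the same. One uses valuations with $\omega(M)=0$, and valuations of the function fields of the components of the closed fibers of $\cV$. In both cases $l_\gamma(\omega(x))=0$ for some $\gamma$; in the second case this holds because the $P_J$ are primitive.
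\end{proof}

Let $A$ have entries in $[-B,B]$. We write $A'$ for its first $d$ rows and $u$ for its last row. For $1\le\kappa\le B$, we call $A'$ \emph{$\kappa$-good} if $|A't|\ge B|t|/\kappa$ for all $t$ in all members of $\cE_d$. (For $d=0$, the empty matrix is good.) In that case Lemma \ref{lem:trop}(1) gives
\begin{equation}\label{eq:bounded}
\bigl|\log|x_j|_v\bigr|\ll\kappa c_v\quad\text{for all }x\in V(\C_v)\text{ with }|x^{u_1}|_v=\dots=|x^{u_d}|_v=1.
\end{equation}

Let $X\subseteq V(\overline\Q)$ be the fiber of $\phi_{A'}$ over the identity. For $x\in X$, let $m_x$ be the multiplicity of the ideal $(x^{u_1}-1,\dots,x^{u_d}-1)$ at that point. It is also the local degree there of the finite map $\phi_{A'}$ on $V(\C)$. B\'ezout's theorem and \eqref{eq:bounded} give
\begin{equation}\label{eq:X}
\sum_{x\in X}m_x\ll B^d,\qquad h(x^w)\ll\kappa|w|\quad(x\in X,\ w\in\Z^n).
\end{equation}

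\begin{lem}\label{lem:slice}
If $A'$ is $\kappa$-good and $\phi_A$ is finite, then $\sum_{x\in X}m_xh(x^u)=\mu(A)+O(\kappa B^d)$.
\end{lem}

\begin{proof}
We use the notation of \eqref{eq:jensen}. As $f=x^u$ is integral over $\Q[Y_1^{\pm1},\dots,Y_d^{\pm1}]$, we can take $a_f$ to be a positive integer. If we count points with their local degrees, then $g$ is continuous, and the roots of $\chi_f(\eta,Y_r)$ are the values of $f$ on the fiber over $\eta$.

The polynomial $F_A(1,\dots,1,Y_r)$ is primitive. Otherwise $\{F_A=0\}$ would contain $\{1\}^d\times\G_{m,\mathbb F_p}$ for some $p$. This is impossible, since $\phi_A$ maps $\cV$ onto $\{F_A=0\}$ and $\phi_{A'}$ has finite fibers. It follows that
\[
\sum_{x\in X}m_xh(x^u)=m\bigl(F_A(1,\dots,1,Y_r)\bigr)=\log a_f+g(1,\dots,1).
\]
So it suffices to show, for $d\geq1$, that any two values of $g$ on $\mathbb T^d$ differ by $O(\kappa B^d)$.

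By symmetry and continuity, we need only bound the variation of $g$ on a circle $\mathbb T\times\{(\eta_2,\dots,\eta_d)\}$ that meets the branch locus of $\phi_{A'}$ in a finite set. The preimage $\Gamma$ of this circle is a real semi-algebraic curve, and it is an unramified covering away from finitely many points. The variation of $g$ is therefore at most that of $\log|x^u|$ on $\Gamma$, which equals
\[
\int_\R\#\{x\in\Gamma:\log|x^u|=s\}\,ds.
\]
By \eqref{eq:bounded}, the integrand vanishes unless $|s|\ll\kappa B$. The level set is finite for all but finitely many $s$.

Write $x=\ex(z)$ with $0\le\operatorname{Re}z_j<1$. The points $z$ that come from $V(\C)$ form a fixed set definable in $\R_{\mathrm{an},\exp}$. A level set is obtained by prescribing $\operatorname{Im}\langle u_1,z\rangle$ and $\operatorname{Im}\langle u,z\rangle$, and prescribing $\langle u_j,z\rangle$ modulo $\Z$ for $2\le j\le d$. It is thus the intersection of our definable set with $O(B^{d-1})$ real affine subspaces. By o-minimality, it has $O(B^{d-1})$ points when it is finite.
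\end{proof}

\subsection{Counting points with many multiplicative relations}
For $x\in V(\overline\Q)$ and an integer $1\le t\le B$, let $\pi_t(x)$ be the proportion of the $w\in\Z^n$ with $|w|\le t$ that satisfy $x^w=1$. Let $\Gamma_x$ be the lattice generated by these relations for $t=B$. Let $\mathcal S$ be the set of those $x$ that are isolated in $V\cap H_{\Gamma_x}$. For a related bound on torsion points, see \cite{Schefer}.

\begin{lem}\label{lem:count}
Suppose that $c_\cV>0$. For $q\ge1$, there are $O(q^{r-1/r}(\log2q)^n)$ points $x\in\mathcal S$ with $\pi_B(x)\ge1/q$. Consequently,
\begin{equation}\label{eq:tail}
\sum_{x\in\mathcal S,\ \pi_B(x)<1/q}\pi_B(x)^r\ll q^{-1/(2r)}.
\end{equation}
\end{lem}

\begin{proof}
The second assertion follows from the first by dyadic summation. The first is trivial for $d=0$, so let $d\ge1$. Let $\rho_1\le\dots\le\rho_n$ be the successive minima of $\Gamma_x$, with $\rho_i=B$ when $i$ exceeds the rank. Let $b_i$ be the smaller of $B$ and the least power of $2$ that is at least $\rho_i$. Then
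\begin{equation}\label{eq:pi}
\pi_t(x)^{-1}\asymp\prod_{i=1}^n\min\{t,b_i\}\qquad(1\le t\le B).
\end{equation}
In particular $b_1\cdots b_n\ll q$. There are $O((\log2q)^n)$ possible vectors $(b_i)$, and we count the points with a given one.

Set $t_1=b_{n-d}$ and $t_j=b_{n-d+j}$ for $2\le j\le d$. A \emph{chain} consists of vectors $w_1,\dots,w_d$ with $|w_j|\le2t_j$ and varieties $Z_0\supsetneq\dots\supsetneq Z_d$, where $Z_0$ is a component of $V_{\overline\Q}$ and $Z_j$ is a component of $Z_{j-1}\cap\{x^{w_j}=1\}$. So $Z_d$ is a point. By B\'ezout's theorem, there are $O(\prod_jt_j^{n+1})$ chains.

We next bound from below the number of chains ending at one of our points $x$. Suppose that $Z_{j-1}\ni x$ has been chosen; its dimension is $d-j+1\ge1$. We claim that some $w\in\Gamma_x$ with $|w|\le t_j$ is non-trivial on $Z_{j-1}$. If $t_j=B$, this holds because $x\in\mathcal S$. If $t_j<B$ and $j\ge2$, there are $n-d+j$ independent such vectors, and they define a subgroup of dimension $d-j$. If $t_j<B$ and $j=1$, there are $n-d$ independent ones, and we use Proposition \ref{prop:mu}(4).

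Translation by $w$ takes vectors that are trivial on $Z_{j-1}$ to vectors that are not. So there are $\gg t_j^n\pi_{t_j}(x)$ admissible choices of $w_j$ in $\Gamma_x$, and for each we can take $Z_j\ni x$. Thus $\gg\prod_jt_j^n\pi_{t_j}(x)$ chains end at $x$.

By \eqref{eq:pi}, we have $\pi_{t_j}(x)^{-1}\ll q$ for all $j$, and $\pi_{t_1}(x)^{-1}\ll b_1\cdots b_{n-d}\,b_{n-d}^d$. The number of points is therefore
\[
\ll(t_1\cdots t_d\,b_1\cdots b_{n-d})\,b_{n-d}^d\,q^{d-1}\ll q^{d+d/r}=q^{r-1/r}.
\]
Here we used that both the bracket and $b_{n-d}^r$ are at most $b_1\cdots b_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:average}]
If $c_\cV=0$, then $\mu$ vanishes and there is nothing to prove. Otherwise, set
\[
\kappa=B^{1/(2r(2n+5))},\qquad W=\lceil B/\kappa^2\rceil.
\]

\emph{Step 1: discarding some matrices.} We consider three events.

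The first is that $A'$ is not $\kappa$-good. Then, after projection to some member of $\cE_d$, one row is within $O(B/\kappa)$ of the span of the others. Given the other rows, this confines it to a slab of width $O(B/\kappa)$. So the probability is $O(1/\kappa)$.

The second is that $A$ is not injective on some member of $\cE_r$. Then a fixed non-zero polynomial vanishes at $A$, which has probability $O(1/B)$.

The third is that $A'$ is $\kappa$-good and some $y\in X$ satisfies $y^u=1$ and $\pi_B(y)<1/\kappa$. We have $X\subseteq\mathcal S$ for good $A'$, and a given $y$ satisfies all $r$ equations with probability $\pi_B(y)^r$. By \eqref{eq:tail}, this event has probability $O(\kappa^{-1/(2r)})$.

Since $\mu(A)\le c_\cV B^r$, the three events contribute $O(B^r\kappa^{-1/(2r)})=O(B^{r-\delta_0})$ to the expectation.

If a coordinate of $y$ has order $o\le\infty$, then
\begin{equation}\label{eq:order}
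\pi_B(y)\le\frac1o+\frac1{2B+1}.
\end{equation}
So, outside the three events, all coordinates of all points in the generic fiber of $\cV\cap\cH$ are roots of unity of order at most $2\kappa$.

\emph{Step 2: the places where there can be a loss.} Let $A'$ be $\kappa$-good. Let $\xi$ run over the closed points of $V$ that correspond to the non-torsion points of $X$, and put $D_\xi=[k(\xi):\Q]$. Normalize the absolute values $\|\cdot\|_v$ of $k(\xi)$ as for the product formula, so that $\|\alpha\|_v=N(v)^{-\ord_v\alpha}$ at finite places. Set $\Delta_v(\alpha)=\log^+\|\alpha-1\|_v^{-1}$ for $\alpha\ne1$, and $\Delta_v(1)=0$. Then
\begin{equation}\label{eq:product}
\sum_v\Delta_v(\alpha)=D_\xi\bigl(h(\alpha)+O(1)\bigr)\qquad(\alpha\in k(\xi)^*).
\end{equation}

Fix a coordinate $\xi_j$ that is not a root of unity. Let $\Sigma_\xi$ be the set of places that are archimedean, or divide $M$, or satisfy $\|\xi_j^q-1\|_v<1$ for some $1\le q\le2\kappa$. This set does not depend on $u$. By \eqref{eq:X} and \eqref{eq:product},
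\begin{equation}\label{eq:Sigma}
|\Sigma_\xi|\ll\kappa^3D_\xi.
\end{equation}

Suppose that $A$ is outside the three events. Let $v\notin\Sigma_\xi$ with $\Delta_v(\xi^u)>0$. By Lemma \ref{lem:trop}(3), $\xi$ reduces at $v$ to a closed point $z$ of $\cV$, and $z$ lies on $\cH$. The $j$-th coordinate of $z$ has order greater than $2\kappa$, so $z$ lies on no dominating component of $\cV\cap\cH$. As $\cV\cap\cH$ has finite fibers, $z$ is isolated.

Apply \eqref{eq:lech} at $z$ to the parameters $x^{u_i}-1$. After multiplication by $\log|k(z)|$, the term belonging to $\xi$ is $m_\xi\sum\Delta_{v'}(\xi^u)$, summed over the places $v'$ at which $\xi$ reduces to $z$ \cite[Example 1.2.3]{Fulton}. Hence
\[
\sigma(A)\ge\sigma_0(A)\ge\sum_\xi m_\xi\sum_{v\notin\Sigma_\xi}\Delta_v(\xi^u).
\]
Torsion points have height zero. So Lemma \ref{lem:slice} and \eqref{eq:product} give
\begin{equation}\label{eq:loss}
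\mu(A)-\sigma(A)\le\Theta(A)+O(\kappa B^d),\qquad\Theta(A)=\sum_\xi m_\xi\sum_{v\in\Sigma_\xi}\Delta_v(\xi^u).
\end{equation}
The quantity $\Theta(A)\ge0$ is defined for all $u$ when $A'$ is good. We set it equal to zero when $A'$ is not good. It remains to show that $\E\Theta\ll B^r/\kappa$.

\emph{Step 3: comparison with short vectors.} Fix a good $A'$, a point $\xi$ and a place $v$, and let $t\ge t_0=\log16$. If $\Delta_v(\xi^u)>t$ and $\Delta_v(\xi^{u'})>t$, then $w=u-u'$ satisfies $\xi^w=1$ or $\Delta_v(\xi^w)>t-t_0$. Cover $[-B,B]^n$ by $O((B/W)^n)$ cubes of side $W$, and take differences inside each cube. With $w$ uniform in $[-W,W]^n\cap\Z^n$, we obtain
\[
\Pr\nolimits_u\bigl(\Delta_v(\xi^u)>t\bigr)\ll\pi_W(\xi)+\Pr\nolimits_w\bigl(\Delta_v(\xi^w)>t-t_0\bigr).
\]
By \eqref{eq:X} and \eqref{eq:product}, we always have $\Delta_v(\xi^u)\ll D_\xi\kappa B$. Integration over $t$ gives
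\[
\E_u\Delta_v(\xi^u)\ll1+\E_w\Delta_v(\xi^w)+D_\xi\kappa B\,\pi_W(\xi).
\]

Now sum over $v\in\Sigma_\xi$ and over $\xi$ with weights $m_\xi$. We use \eqref{eq:Sigma} and the bounds
\[
\sum_v\Delta_v(\xi^w)\ll D_\xi\kappa W,\qquad\sum_\xi m_\xi D_\xi\ll B^d,\qquad\pi_W(\xi)\ll\kappa^{2n}\pi_B(\xi).
\]
The result is
\[
\E_u\Theta\ll\kappa^3B^d+\kappa WB^d+\kappa^{2n+4}B^r\sum_{x\in X\text{ non-torsion}}\pi_B(x).
\]
Finally, average over $A'$. A point $x\in\mathcal S$ satisfies the first $d$ equations with probability $\pi_B(x)^d$. If it is not torsion, then $\pi_B(x)<1/B$ by \eqref{eq:order}. So by \eqref{eq:tail} the last sum has average $O(B^{-1/(2r)})=O(\kappa^{-2n-5})$. All three terms are then $O(B^r/\kappa)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\cH\in\cL(B)$ is defined by a matrix with entries in $[-nB,nB]$. So $|\cL(B)|\ll B^{nr}$, and Proposition \ref{prop:average} gives
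\[
\sum_{\cH\in\cL(B)}\max\{0,\mu(\cH)-\sigma(\cH)\}\ll B^{nr+r-\delta_0}.
\]
In the other direction, $\sigma(\cH)-\mu(\cH)\le O(B^{r-1})$ by Theorem \ref{thm:upper}.

It remains to bound $|\cL(B)|$ from below for large $B$. Take a small $\varepsilon=\varepsilon(r)>0$. There are $\gg B^{nr}$ matrices with entries in $[-B,B]$ whose left $r\times r$ block is within $\varepsilon B$ of $B$ times the identity. They generate distinct lattices, because a transition matrix between two of them would be an integer matrix close to the identity.
\end{proof}

\subsection{Application to the best constant}

\begin{proof}[Proof of Corollary \ref{cor:constant}]
The upper bound in (1) is Theorem \ref{thm:upper}, so we may assume that $c_\cV>0$. Let $A_0$ be a matrix of signs with $\mu(A_0)=c_\cV$, and fix $0<\varepsilon'<1/r$. The matrices $A$ with entries in $[-B,B]$ and $|A-BA_0|\le\varepsilon'B$ form a positive proportion of all. Changing one row at a time, Proposition \ref{prop:mu} shows that they satisfy $\mu(A)\ge(1-r\varepsilon')c_\cV B^r$. In particular they have rank $r$. By Proposition \ref{prop:average}, one of them has $\sigma(A)\ge\mu(A)-O_{\varepsilon'}(B^{r-\delta_0})$. This proves (1).

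For (2), let $\|\cdot\|$ be a seminorm on $\R^n$ and $a$ a sign vector. The seminorm dominates a linear form that takes the value $\|a\|$ at $a$. So for $B\ge1/\varepsilon'$, a random $u$ with $|u|\le B$ satisfies $\|u\|\ge\varepsilon'B\|a\|$ with probability $1-O(\varepsilon')$. Replace the rows of $A_0$ one at a time by random ones. We find that $\mu(A)\ge c_\cV(\varepsilon'B)^r$ with probability $1-O(\varepsilon')$. Applying this with $nB$ in place of $B$, we get $\mu(\cH)\ge c_\cV(\varepsilon'B)^r$ outside a proportion $O(\varepsilon')$ of $\cL(B)$. As $\varepsilon'$ is arbitrary, (2) follows from Theorem \ref{thm:main}.
\end{proof}

\section{Bounding the number of exceptions}\label{sec:exceptions}

In this section $\widetilde V$ is the image of $V$ in $\G^n_{m,\Q}$. A subtorus $T$ corresponds to a rational subspace $L\subseteq\R^n$ with $T(\C)=\ex(L_\C)$.

\subsection{Tools from o-minimality and elimination theory}
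We use the following four results.

\smallskip\noindent\textbf{(A)} (Ax \cite{Ax}.) If complex-valued analytic functions $z_1,\dots,z_t$ on an interval are $\Q$-linearly independent modulo constants, then $\C(z,\ex(z))$ has transcendence degree at least $t+1$ over $\C$.

\smallskip\noindent\textbf{(B)} (Finiteness for weakly optimal subvarieties \cite{Poizat,BMZ,Kirby}; see \cite{BD} for this form.) There is a finite set $\mathcal T$ of subtori with the following property. Let $Z\subseteq\widetilde V_\C$ be irreducible and contained in a coset of dimension $t$. Then $Z$ lies in an irreducible $Z'\subseteq\widetilde V_\C$ that is contained in a coset of some $T'\in\mathcal T$ with $\dim T'-\dim Z'\le t-\dim Z$. We include the trivial torus in $\mathcal T$.

\smallskip\noindent\textbf{(C)} (Habegger \cite[Theorem 6]{Habegger}.) Let $\mathcal X$ be compact and definable in $\R_{\mathrm{an}}$, and let $\varepsilon>0$. A \emph{cell} is a connected definable subset of $\mathcal X$ that is open in the non-singular locus of a real algebraic set. There are $c\ge1$ and $0<\theta\le1$ such that for all $Q>1$ and $\lambda\ge1/\theta$ there are at most $cQ^\varepsilon$ cells with the following property. Every point of $\mathcal X$ at distance less than $c^{-1}Q^{-\lambda}$ from a rational point of height at most $Q$ is within $Q^{-\theta\lambda}$ of one of these cells.

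\smallskip\noindent\textbf{(D)} (D'Andrea, Krick, and Sombra \cite[Theorem 0.1]{DKS}.) Let $Z$ be a fixed irreducible subvariety of an affine space over $\Q$. Let $f_1,\dots,f_m$, with $m\le\dim Z+1$, be non-constant integer polynomials of logarithmic height at most $\eta$ without common zero on $Z$. Put $\Pi=\prod_i\deg f_i$. Then $\alpha=\sum_ig_if_i$ on $Z$, for a non-zero integer $\alpha$ and integer polynomials $g_i$ of degree $O_Z(\Pi)$ and logarithmic height $O_Z(\Pi(1+\eta))$.

\smallskip
We call a real $r\times n$ matrix \emph{generic} if it has rank $\min\{r,\dim L\}$ on every $L$ that belongs to $\cE_d\cup\cE_r$ or corresponds to a member of $\mathcal T$. The set $\mathcal G$ in Theorem \ref{thm:thin} is the set of row spaces of generic matrices.

Let $\mathcal N$ be a compact semi-algebraic set of generic matrices, and let $\rho>0$. Set
\begin{align*}
\mathcal D&=\{z\in\C^n:\ \ex(z)\in\widetilde V(\C),\ |\operatorname{Re}z|\le1,\ |\operatorname{Im}z|\le\rho\},\\
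\mathcal X&=\{(N,Nz):\ N\in\mathcal N,\ z\in\mathcal D\}.
\end{align*}
Identifying $\C$ with $\R^2$, we see that $\mathcal X$ is compact and definable in $\R_{\mathrm{an}}$. The use of Ax's theorem in the next lemma follows Habegger and Pila \cite{HP}.

\begin{lem}\label{lem:cell}
For every cell $C\subseteq\mathcal X$ there are $z_C\in\mathcal D$ and $T\in\mathcal T$, with subspace $L$, such that $\ex(z_C)T\subseteq\widetilde V_\C$ and $b\in N(z_C+L_\C)$ for all $(N,b)\in C$.
\end{lem}

\begin{proof}
If a coset of $T$ lies in $\widetilde V_\C$, then $\dim L<r$, so every $N\in\mathcal N$ is injective on $L$. The last condition in the lemma is then given by the vanishing of minors. Since $C$ is a connected analytic manifold, it suffices to verify it on a non-empty open subset.

By definable choice and analytic cell decomposition, there are a non-empty connected open $C_0\subseteq C$ and an analytic map $z:C_0\to\mathcal D$ with $Nz=b$. Let $z_C$ be one of its values. Let $L_0$ be the smallest rational subspace with $z(C_0)\subseteq z_C+L_{0,\C}$, and put $t=\dim L_0$. If $t=0$, we take $T$ trivial.

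Otherwise, choose a tangent vector of $C_0$ at which $d\langle w,z\rangle$ is non-zero for every $w\in\Z^n\setminus L_0^\perp$. This excludes only countably many proper analytic subsets of the tangent bundle. Take a semi-algebraic analytic arc in $C_0$ with that tangent vector. Let $Z$ be the Zariski closure of $\ex(z(C_0))$, which is irreducible. Along the arc, the entries of $(N,b)$ generate a field of transcendence degree at most $1$ over $\C$, and $z\in z_C+L_{0,\C}$ solves the linear system $Nz=b$. So (A) gives, at a general point of the arc,
\[
t+1\le1+\dim(L_0\cap\ker N)+\dim Z.
\]

Take $Z'$ and $T=T'$ from (B). By minimality, $L_0\subseteq L$. Since $N$ is generic,
\[
\max\{0,\dim L-r\}=\dim(L\cap\ker N)\ge t-\dim Z\ge\dim L-\dim Z'.
\]
As $\dim Z'<r$, this forces $\dim Z'=\dim L$. Hence $\ex(z_C)T=Z'\subseteq\widetilde V_\C$.
\end{proof}

\begin{lem}\label{lem:liouville}
Let $Z\subseteq\G^n_{m,\Q}$ be an irreducible closed subvariety that is stable under a subtorus $T$, and put $m=\dim Z-\dim T+1$. Let $w_1,\dots,w_s$, with $m\le s\le n+1$, be non-zero integer vectors of norm at most $Q\ge2$ that are trivial on $T$. Suppose that the $x^{w_i}-1$ have no common zero on $Z$ and that $|w_2|\ge\dots\ge|w_s|$. Suppose also that either $|w_1|\ge|w_2|$ or $x^{w_1}\ne1$ on $Z$. Then
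\[
-\log\max_i|x^{w_i}-1|\le O(|w_1|\cdots|w_m|\log Q)
\]
for $x$ in a compact subset of $Z(\C)$. The constant depends only on $Z$ and on that subset.
\end{lem}

\begin{proof}
Embed the torus in $\mathbb A^{2n}$ by $(x,x^{-1})$. For $i=1,\dots,m$ we choose successively
\[
f_i=(x^{w_i}-1)+\sum_{j>i}c_i^{j-i}(x^{w_j}-1),\qquad c_i\in\Z,\quad0\le c_i\le Q^{O(1)},
\]
not vanishing on any component of $Z\cap\{f_1=\dots=f_{i-1}=0\}$. This is possible because there are $Q^{O(1)}$ components, and on each of them some $x^{w_j}-1$ with $j\ge i$ is non-zero. If $x^{w_1}\ne1$ on $Z$, we take $c_1=0$. Then $1\le\deg f_i\le n|w_i|$ for all $i$. All components are stable under $T$, so $f_1,\dots,f_m$ have no common zero on $Z$. Evaluate the identity from (D) at $x$ and use $|\alpha|\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}
Implied constants may now depend on $\Omega$ and $\delta$, and $B$ is large. We cover $\Omega$ by finitely many closed balls in standard charts of $\mathcal G$ and treat each separately. After permuting coordinates, we may thus assume that $\Omega$ consists of the row spaces of a compact semi-algebraic set $\mathcal N$ of generic matrices whose left $r\times r$ block is the identity.

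Let $\cH_\Lambda$ be exceptional, and let $A$ come from a reduced basis. Write $A=GN$ with $N\in\mathcal N$ and $G$ the left block of $A$. By Theorem \ref{thm:upper}, we have $\mu(A)-\sigma(A)>B^{r-\delta}$, and hence $|\det G|\asymp\det\Lambda\gg B^{r-\delta}$. So $|G^{-1}|\ll1$.

If $x\in V(\C)$ and $|\phi_A(x)-1|\le1/2$, then $N\log|x|=G^{-1}A\log|x|$ is bounded. By Lemma \ref{lem:trop}(1) and the compactness of $\mathcal N$, so is $\log|x|$. We fix $\rho$ so that the coordinate vector of every such $x$ lies in $\ex(\mathcal D)$.

\smallskip\emph{Step 1: near misses.} By Lemma \ref{lem:trop}(2) and Proposition \ref{prop:norm}, $\sigma(A)\ge\log|F_A(1)|\ge0$. Choose a general $\eta\in\C^r$ in the non-empty open set where $|\eta|<2$ and $\log|F_A(\eta)|>\mu(A)-1$. The line through $1$ and $\eta$ meets the reduced hypersurface $\{F_A=0\}$ transversally and in general points. So the roots of $p(t)=F_A(1+t(\eta-1))$ with $|t|\le1/6$, counted with multiplicity, correspond to the points of $V(\C)$ above them. We have $\deg p\ll B^d$, and therefore
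\[
B^{r-\delta}<1+\log|p(1)/p(0)|\le O(B^d)+\sum_{p(t)=0,\ |t|\le1/6}\log\frac1{|t|}.
\]
Each summand is $O(B^r)$ by Jensen's formula, \eqref{eq:mahler} and $|p(0)|\ge1$. The summands below a small multiple of $B^{1-\delta}$ contribute at most $B^{r-\delta}/2$. Hence there is a power of two $U$, with $B^{1-\delta}\ll U\ll B^r$, such that $\gg B^{r-\delta}/(U\log B)$ roots satisfy $|t|\le e^{-U}$.

Each of these roots gives $z\in\mathcal D$ and $k\in\Z^r$ with $|Az-k|\le e^{-U}$. For fixed $k$, consider the set of $z\in\mathcal D$ such that $|Az-k|\le1$ and $\ex(Az-k)$ is on our line. It is finite and belongs to a fixed definable family, so it has $O(1)$ elements. We thus obtain $\gg B^{r-\delta}/(U\log B)$ distinct vectors $k$.

\smallskip\emph{Step 2: cells.} The point $(N,Nz)\in\mathcal X$ is within $O(e^{-U})$ of the rational point $(N,G^{-1}k)$, which has height $O(B^r)$. For each of the $O(\log B)$ values of $U$, apply (C) with $\varepsilon=\delta/(2r)$, $Q\asymp B^r$ and $Q^{-\lambda}=e^{-U/2}$. This produces $O(B^{\delta/2})$ cells for each $U$, hence a list of $O(B^\delta)$ pairs $(U,C)$. The list does not depend on $\Lambda$.

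Suppose that $(N,Nz)$ is within $e^{-\theta U/2}$ of $(N',b')\in C$. By Lemma \ref{lem:cell}, $b'=N'z'$ for some $z'\in z_C+L_\C$. This $z'$ is bounded, since the members of $\mathcal N$ are uniformly injective on $L$. It satisfies $|Az'-k|\ll Be^{-\theta U/2}$. By the pigeon-hole principle, we can attach to $\Lambda$ a pair $(U,C)$ from the list and a set $\mathcal K\subseteq\Z^r$ such that
\begin{equation}\label{eq:K}
|\mathcal K|\,U\gg B^{r-2\delta},
\end{equation}
and such that for each $k\in\mathcal K$ there is
\begin{equation}\label{eq:zk}
z_k\in z_C+L_\C\quad\text{with}\quad|z_k|\ll1,\quad|Az_k-k|\le e^{-\theta U/3}.
\end{equation}

\smallskip\emph{Step 3: the torus $T$ of this cell is trivial.} Suppose that $t=\dim T\ge1$, and write $H=H_\Lambda(\C)$. Since $A$ is injective on $L$, the group $T\cap H$ is finite and $\Lambda_T=\Lambda\cap L^\perp$ has rank $r-t$.

The space $AL$ is defined by integer linear forms with coefficients of size $B^{O(1)}$. So \eqref{eq:zk} implies that for $k,k'\in\mathcal K$ we have exactly $k-k'=Al$ with $l\in L$, and $l$ is bounded. Then $\ex(l)\in T\cap H$, which shows that $|\mathcal K|\ll|T\cap H|$.

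The orthogonal projection of $\Lambda$ to $L$ has determinant $\asymp|T\cap H|$. This projection factors through the projection orthogonal to $\Lambda_T$, and orthogonal projections do not increase volumes. Hence
\begin{equation}\label{eq:det}
|\mathcal K|\det\Lambda_T\ll\det\Lambda.
\end{equation}

The set $Z=\bigcap_{g\in T}g\widetilde V$ is closed, defined over $\Q$, and stable under $T$. Its dimension is at most $d-1$ by the hypothesis on stabilizers. It does not meet $H_{\Lambda_T}(\C)=HT$, because $\widetilde V$ does not meet $H$. It contains $x=\ex(z_k)$ for $k\in\mathcal K$.

The vectors $w$ of a reduced basis of $\Lambda_T$ have norm $O(B^r)$. They are integer combinations of the rows of $A$ with coefficients $O(B^r)$, so $|x^w-1|\le e^{-\theta U/4}$. Apply Lemma \ref{lem:liouville} to this basis, in decreasing order, and to a component of $Z$ through $x$. Here $m\le r-t-1$, so the shortest basis vector does not enter the bound. We get $U\ll(\log B)\det\Lambda_T/\lambda_1$. By \eqref{eq:det},
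\[
|\mathcal K|\,U\ll(\log B)\det\Lambda/\lambda_1\ll B^{r-1}\log B.
\]
This contradicts \eqref{eq:K}.

\smallskip\emph{Step 4: few lattices share a cell.} Fix a pair $(U,C)$ that is attached to some exceptional $\Lambda$, and put $x=\ex(z_C)$. By Step 3 we have $L=0$. So $\mathcal K=\{k\}$ has one element and $U\gg B^{r-2\delta}$.

Let $w\in\Z^n$ satisfy $0<|w|\le2nB$ and $|x^w-1|\le e^{-\theta U/4}$. The character given by $w$ is non-trivial on $\widetilde V$, since $V$ lies in no proper algebraic subgroup. Apply Lemma \ref{lem:liouville} to $\widetilde V$, with $w$ followed by the rows of $A$ in decreasing order. It gives $U\ll|w|B^d\log B$, so
\begin{equation}\label{eq:gap}
|w|\gg B^{1-3\delta}.
\end{equation}

Consider the vectors $u\in\Z^n$ with $|u|\le nB$ for which $\langle u,z_C\rangle$ is within $e^{-\theta U/3}$ of an integer. The difference of two distinct ones satisfies \eqref{eq:gap}, so there are $O(B^{3n\delta})$ of them. By \eqref{eq:zk}, every lattice attached to $(U,C)$ has a basis among them. Summing over the $O(B^\delta)$ pairs, we find $O(B^{(3nr+1)\delta})$ exceptional subgroup schemes. This proves the first assertion.

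Finally, let $r\ge2$ and suppose that $\cH_\Lambda\supseteq\ker[q]$ with $q\ge B^{8\delta}$. Then $A/q$ is an integer matrix. By the pigeon-hole principle, there is a row vector $a\in\Z^r$ with $0<|a|\le q^{1/r}$ and $q\mid\langle a,k\rangle$. The vector $w=aA/q$ is non-zero and satisfies $|x^w-1|\le e^{-\theta U/4}$. But $|w|\ll Bq^{-1/2}\le B^{1-4\delta}$, contradicting \eqref{eq:gap}. \qed

\subsection{An open problem}\label{subsec:open}

\textbf{Problem.} Is $\sigma(\cH)=\mu(\cH)+o(\cC(\cH)^r)$ as $\cH$ runs over all flat subgroup schemes of complementary dimension?

\smallskip
Theorem \ref{thm:upper} gives the upper bound, and Theorems \ref{thm:main} and \ref{thm:thin} limit the exceptions to the lower bound. By \eqref{eq:hyper}, a positive answer would show that the averages of $\log|P|$ over finite groups $H$ converge to $m(P)$ for every integer polynomial $P\ne0$, whenever $P$ has no zero on $H$ and $|H|\asymp\cC(\cH)^n$. As far as we know, this is open already for $n=2$ and cyclic $H$; see the discussion in \cite[Sections 1 and 2]{Dimitrov}.

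In the setting of Theorem \ref{thm:thin}, Step 4 identifies the only possible obstruction. It is a single point $x\in V(\C)$ with $-\log|\phi_A(x)-1|\gg B^{r-2\delta}$, which is nearly as close to $H_\Lambda$ as Liouville's inequality allows. We are not able to rule out such points.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BD} F. Barroero and G. A. Dill, \emph{Distinguished categories and the Zilber--Pink conjecture}, arXiv:2103.07422.

\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BMZ} E. Bombieri, D. Masser, and U. Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), rnm057.

\bibitem{BGS} J.-B. Bost, H. Gillet, and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

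\bibitem{Boyd} D. W. Boyd, \emph{Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory 13 (1981), 116--121.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CD} F. Campagna and G. A. Dill, \emph{Arithmetic unlikely intersections in powers of the multiplicative group}, with an appendix joint with R. Wilms, arXiv:2607.15741.

\bibitem{DKS} C. D'Andrea, T. Krick, and M. Sombra, \emph{Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 549--627. Numbering as in arXiv:1103.4561.

\bibitem{Dimitrov} V. Dimitrov, \emph{Convergence to the Mahler measure and the distribution of periodic points for algebraic Noetherian $\Z^d$-actions}, arXiv:1611.04664.

\bibitem{DH} V. Dimitrov and P. Habegger, \emph{Galois orbits of torsion points near atoral sets}, arXiv:1909.06051.

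\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Habegger} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. 24 (2018), 1633--1675. Numbering as in arXiv:1608.04547.

\bibitem{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 813--858.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. 3 (1990), 31--116.

\bibitem{Kirby} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009), 445--486.

\bibitem{KMQSY} P. Klein, L. Ma, P. H. Quy, I. Smirnov, and Y. Yao, \emph{Lech's inequality, the St\"uckrad--Vogel conjecture, and the asymptotic behavior of Koszul homology}, Adv. Math. 347 (2019), 442--472.

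\bibitem{Lech} C. Lech, \emph{On the associativity formula for multiplicities}, Ark. Mat. 3 (1957), 301--314.

\bibitem{LSV} D. Lind, K. Schmidt, and E. Verbitskiy, \emph{Homoclinic points, atoral polynomials, and periodic points of algebraic $\Z^d$-actions}, Ergodic Theory Dynam. Systems 33 (2013), 1060--1081.

\bibitem{Mahler} K. Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. 37 (1962), 341--344.

\bibitem{Poizat} B. Poizat, \emph{L'\'egalit\'e au cube}, J. Symbolic Logic 66 (2001), 1647--1676.

\bibitem{Schefer} G. Schefer, \emph{Counting torsion points on subvarieties of the algebraic torus}, arXiv:2209.11441.

\bibitem{Schmidt} K. Schmidt, \emph{Dynamical systems of algebraic origin}, Birkh\"auser, 1995.

\bibitem{Silverman} J. H. Silverman, \emph{Divisor divisibility sequences on tori}, arXiv:1511.09038.

\end{thebibliography}

\end{document}
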